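\documentclass[11pt]{amsart}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\Wallman}{\mathsf W}
\newcommand{\Wk}{\mathsf W_{\!\bar\kappa}}

\begin{document}

\title[Embedding theorems for $\kappa$-bounded spaces]{One short proof of three embedding theorems\\ for $\kappa$-bounded spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be an infinite cardinal. Banakh, Bardyla and Ravsky proved three theorems on embedding a $T_1$-space into a $\kappa$-bounded space that is Hausdorff, Urysohn or regular. We give one short self-contained proof of all three. It uses only the definitions and Zorn's Lemma.
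\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Wallman \cite{Wal}, every $T_1$-space $X$ lies in a canonical compact space $\Wallman X$, which is Hausdorff exactly when $X$ is normal. This note concerns the counterpart of this theorem for {\em $\kappa$-bounded} spaces, that is, spaces in which all sets of at most $\kappa$ points have compact closures. Banakh, Bardyla and Ravsky \cite{BBR} considered the following:

\begin{problem}\label{prob}
Describe the subspaces of those $\kappa$-bounded spaces that are Hausdorff, Urysohn or regular.
\end{problem}

They introduced a $\kappa$-bounded extension $\Wk X\subset\Wallman X$ and used it to give a partial answer, consisting of one theorem for each separation axiom \cite[Theorems 3.4--3.6]{BBR}. Their proof treats the three axioms in turn. It rests on quoted properties of $\Wallman X$ and on nine auxiliary statements, the last of which comprises six separately proved implications. The criterion for the regularity of $\Wk X$ is proved by the same method in \cite[Proposition 3]{BO}. Related results on reflections and on countably compact extensions can be found in \cite{Ban} and in \cite{BBR2,Osi}, respectively.

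In Theorem~\ref{t:main} we shall prove the three theorems at once, under their original hypotheses. The statements and the space $\Wk X$ belong to \cite{BBR}; our contribution is the simplification, which has three sources.
\begin{itemize}
\item Each separation axiom involved says that certain pairs of closed sets have disjoint (closed) neighborhoods. We argue with one such pair at a time. The six implications just mentioned and the three necessary conditions for embeddability then reduce to two arguments: one passes from $X$ up to $\Wallman X$, and the other from a $\kappa$-bounded space down to $X$.
\item The passage up to $\Wallman X$ is a single chain of inclusions, the same for all three axioms. No closure of a basic open set has to be determined.
\item The two constructions for Lindel\"of sets in \cite[Propositions 2.1 and 2.3]{BBR}, the second of which needs doubly nested neighborhoods, are replaced by one formula. It involves no closures and so serves for ordinary and for closed neighborhoods alike.
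\end{itemize}

Section~\ref{s:sep} contains the separation axioms and three ways of passing from points to sets. In Section~\ref{s:W} we establish what we need about the Wallman extension and prove the theorem. Two by-products are recorded in Section~\ref{s:rem}. References serve only for attribution, and items of \cite{BBR} are numbered as in its arXiv version.

\section{Separation axioms for points and for sets}\label{s:sep}

Throughout, $\kappa$ is an infinite cardinal. Regular spaces are $T_1$, while compact and Lindel\"of spaces need not satisfy any separation axiom. A {\em neighborhood} of a set is any set containing it in its interior.

We say that two subsets of a space are {\em apart} if they have disjoint neighborhoods, and {\em strongly apart} if they have disjoint closed neighborhoods. Both relations survive shrinking the two sets and restricting to a subspace. A space is {\em Urysohn} if any two distinct points are strongly apart. In a statement or proof with words in parentheses, these words are to be either all read or all omitted.

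Call a subset of a space $X$ {\em small} if it is closed and lies in the closure of a set of cardinality $\le\kappa$. In these terms, the definitions of \cite{BBR} say that $X$ is
\begin{itemize}
\item ({\em strongly}) {\em $\overline\kappa$-regular} if every small set is (strongly) apart from each point outside it;
\item ({\em strongly}) {\em $\overline\kappa$-normal} if any two disjoint small sets are (strongly) apart;
\item {\em totally $\overline\kappa$-normal} if every small set is apart from each closed set disjoint from it.
\end{itemize}

A set $A\subset X$ is ({\em countably}) {\em paracompact in $X$} if every (countable) cover of $A$ by open subsets of $X$ is refined by a cover of $A$ that consists of open subsets of $X$ and is locally finite in $X$; cf.\ \cite{Aull}. A Lindel\"of set that is countably paracompact in $X$ is paracompact in $X$: pass to a countable subcover and refine it. If a set is paracompact in $X$, then so is every subset $A$ of it that is closed in $X$: add $X\setminus A$ to a cover of $A$, refine, and discard the sets that miss $A$.

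The first two propositions are the usual arguments for the normality of compact and of paracompact Hausdorff spaces, the latter due to Dieudonn\'e; see \cite[\S3.1, \S5.1]{Eng}.

\begin{proposition}\label{p:comp}
If each point of a compact set $A$ is \textup(strongly\textup) apart from a set $B$, then $A$ is \textup(strongly\textup) apart from $B$.
\end{proposition}

\begin{proof}
For $a\in A$ choose disjoint (closed) neighborhoods $P_a$ of $a$ and $Q_a$ of $B$. For some finite $F\subset A$ the interiors of the sets $P_a$, $a\in F$, cover $A$. Then $\bigcup_{a\in F}P_a$ and $\bigcap_{a\in F}Q_a$ are disjoint (closed) neighborhoods of $A$ and $B$.
\end{proof}

\begin{proposition}\label{p:para}
Let $A$ be paracompact in $X$. If a set $S\subset X$ contains a closed neighborhood of each point of $A$, then it contains a closed neighborhood of $A$.
\end{proposition}

\begin{proof}
The open sets whose closures lie in $S$ cover $A$. Refine this cover by a locally finite open cover $\V$ of $A$. Then $\bigcup_{V\in\V}\overline V\subset S$ is a closed neighborhood of $A$.
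\end{proof}

The next proof is a variant of Tychonoff's argument for the normality of regular Lindel\"of spaces. Its formula is familiar from the separation theorems for Borel classes.

\begin{proposition}\label{p:lind}
Let $A,B\subset X$ be Lindel\"of \textup(and paracompact in $X$\textup). If each point of either set is \textup(strongly\textup) apart from the other set, then $A$ and $B$ are \textup(strongly\textup) apart.
\end{proposition}

\begin{proof}
Each point of $A$ has a (closed) neighborhood that misses some (closed) neighborhood of $B$. Since $A$ is Lindel\"of, countably many neighborhoods of $B$ suffice: there are (closed) neighborhoods $B_n$, $n\in\w$, of $B$ such that each point of $A$ has a (closed) neighborhood missing some $B_n$. Choose (closed) neighborhoods $A_n$ of $A$ symmetrically. Taking finite intersections, we make both sequences decreasing. Put
$$S=\bigcup_{n\in\w}(A_n\setminus B_n)\quad\mbox{and}\quad T=\bigcup_{n\in\w}(B_n\setminus A_n).$$
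These sets are disjoint, because a common point of $A_n\setminus B_n$ and $B_m\setminus A_m$ would give both $n<m$ and $m<n$. If $P$ is a (closed) neighborhood of $a\in A$ missing $B_n$, then $P\cap A_n$ is a (closed) neighborhood of $a$ inside $S$. So $S$ is a neighborhood of $A$ (and contains a closed one, by Proposition~\ref{p:para}). The same holds for $T$ and $B$.
\end{proof}

\section{The Wallman extension and the embedding theorem}\label{s:W}

Let $X$ be a $T_1$-space. The points of its {\em Wallman extension} $\Wallman X$ are the maximal families of closed subsets of $X$ with the finite intersection property. By maximality, such a family $u$ is closed under finite intersections, and a closed set belongs to $u$ exactly when it meets every member of $u$. For closed $F\subset X$ and open $U\subset X$ put
$$F^*=\{u\in\Wallman X:F\in u\}\quad\mbox{and}\quad\langle U\rangle=\{u\in\Wallman X:U\mbox{ contains a member of }u\}.$$
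The sets $\langle U\rangle$ form a base of the topology of $\Wallman X$. The complement of $\langle U\rangle$ is $(X\setminus U)^*$, so the sets $F^*$ form a base for the closed sets. We identify each $x\in X$ with the family of all closed sets containing $x$, which is maximal because it contains $\{x\}$.

The first two items of the following lemma are classical \cite{Wal,CN}.

\begin{lemma}\label{l:W}
Let $A,B$ be closed subsets of a $T_1$-space $X$.
\begin{itemize}
\item[1)] $\Wallman X$ is a compact $T_1$-space, $X$ is its subspace, and $A^*$ is the closure of $A$ in $\Wallman X$.
\item[2)] If $A$ and $B$ are disjoint, then so are $A^*$ and $B^*$.
\item[3)] If $A$ and $B$ are \textup(strongly\textup) apart in $X$, then so are $A^*$ and $B^*$ in $\Wallman X$.
\end{itemize}
\end{lemma}

\begin{proof}
1. If a family of sets $F_i^*$ has the finite intersection property, then so does the family of the sets $F_i$. By Zorn's Lemma the latter extends to a maximal family, which is a point of $\bigcap_iF_i^*$. Hence $\Wallman X$ is compact. For distinct $u,v\in\Wallman X$ maximality gives $F\in v\setminus u$, and the closed set $F^*$ contains $v$ but not $u$. Hence $\Wallman X$ is $T_1$. Finally, $F^*\cap X=F$ for all closed $F\subset X$. So $X$ is a subspace, and $A^*$ is the smallest basic closed set containing $A$.

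2. Two disjoint sets cannot belong to the same $u\in\Wallman X$.

3. Take disjoint open sets $U\supset A$ and $V\supset B$ (with disjoint closures in $X$). Then
$$A^*\subset\langle U\rangle\subset(\overline U)^*\quad\mbox{and}\quad B^*\subset\langle V\rangle\subset(\overline V)^*.$$
The open sets $\langle U\rangle$ and $\langle V\rangle$ are disjoint (and so are the closed sets $(\overline U)^*$ and $(\overline V)^*$).
\end{proof}

The {\em Wallman $\kappa$-bounded extension} $\Wk X$ is the union of the closures in $\Wallman X$ of all sets $C\subset X$ with $|C|\le\kappa$. It contains $X$. The closure of such a set $C$ is $(\overline C)^*$, where $\overline C$ is taken in $X$, so every $u\in\Wk X$ has a small member. As observed in \cite{BBR}, the space $\Wk X$ is $\kappa$-bounded. Indeed, a union of $\le\kappa$ sets of cardinality $\le\kappa$ has cardinality $\le\kappa$. So any $\le\kappa$ points of $\Wk X$ lie in a single set $(\overline C)^*\subset\Wk X$, which is closed in $\Wallman X$ and hence compact.

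We can now prove the main result. The three rows of its table are Theorems 3.4, 3.5 and 3.6 of \cite{BBR}.

\begin{theorem}\label{t:main}
Let $\kappa$ be an infinite cardinal, let $X$ be a $T_1$-space, and let the properties $\mathsf P,\mathsf N,\mathsf R,\mathsf C$ be taken from any one row of the following table.
\begin{center}
\smallskip\upshape\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|p{4.3cm}}
$\mathsf P$&$\mathsf N$&$\mathsf R$&$\mathsf C$\\ \hline
Hausdorff&$\overline\kappa$-normal&$\overline\kappa$-regular&Lindel\"of\\
Urysohn&strongly $\overline\kappa$-normal&strongly $\overline\kappa$-regular&Lindel\"of and countably\newline paracompact in $X$\\
regular&totally $\overline\kappa$-normal&regular&paracompact in $X$
\end{tabular}
\smallskip
\end{center}
Then the implications $(1)\Leftrightarrow(2)\Ra(3)\Ra(4)$ hold between the following conditions:
\begin{enumerate}
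\item $X$ has the property $\mathsf N$;
\item $\Wk X$ has the property $\mathsf P$;
\item $X$ embeds into a $\kappa$-bounded space with the property $\mathsf P$;
\item $X$ has the property $\mathsf R$.
\end{enumerate}
All four conditions are equivalent provided that every closed subspace of $X$ of density $\le\kappa$ has the property $\mathsf C$.
\end{theorem}

\begin{proof}
In the Urysohn case read ``apart'' as ``strongly apart''. By a {\em test pair} we mean a pair $(A,B)$ of disjoint closed subsets of $X$ in which $A$ is small and, except in the regular case, $B$ is small too. In each of the three cases, (1) says that all test pairs are apart, and (4) says this for the test pairs in which $A$ is a singleton.
\smallskip

$(1)\Ra(2)$. The space $\Wk X$ is $T_1$. We must show that a point $u\in\Wk X$ is apart from a closed set $E\not\ni u$ of $\Wk X$, where $E$ is a singleton except in the regular case. Choose a closed set $B\subset X$ with $E\subset B^*$ and $u\notin B^*$, and then a set $A\in u$ disjoint from $B$. Replace $A$ by its intersection with a small member of $u$. If $E=\{v\}$, also replace $B$ by its intersection with a small member of $v$. Now $(A,B)$ is a test pair with $u\in A^*$ and $E\subset B^*$. By (1) and Lemma~\ref{l:W}(3), the sets $A^*$ and $B^*$ are apart, and hence so are $u$ and $E$.
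\smallskip

$(2)\Ra(3)$ holds because $\Wk X$ is $\kappa$-bounded and contains $X$.
\smallskip

$(3)\Ra(4)$ and $(2)\Ra(1)$. Let $X$ be a subspace of a $\kappa$-bounded space $Y$ with the property $\mathsf P$. We claim that a test pair $(A,B)$ is apart whenever the closures $K,L$ of $A,B$ in $Y$ are disjoint. Note that small subsets of $X$ have compact closures in $Y$. Each point of $K$ is apart from $L$: in the regular case by definition, and otherwise by Proposition~\ref{p:comp} applied to the compact set $L$. By Proposition~\ref{p:comp} applied to the compact set $K$, the sets $K$ and $L$ are apart in $Y$. Restriction to $X$ proves the claim.

If $A$ is a singleton, then $K=A$ misses $L$, since $L\cap X=B$. This gives $(3)\Ra(4)$. If $Y=\Wk X$, then $K\cap L\subset A^*\cap B^*=\emptyset$ for every test pair. This gives $(2)\Ra(1)$.
\smallskip

$(4)\Ra(1)$, under the additional hypothesis. A small set is a closed subset of a closed subspace of density $\le\kappa$. It is therefore Lindel\"of in the first two rows, and paracompact in $X$ in the last two. Let $(A,B)$ be a test pair. In the first two rows, (4) allows us to apply Proposition~\ref{p:lind}, so $A$ and $B$ are apart. In the last row, Proposition~\ref{p:para} with $S=X\setminus B$ gives a closed neighborhood of $A$ missing $B$, and its complement is a neighborhood of $B$.
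\end{proof}

\section{Some remarks}\label{s:rem}

\begin{remark}
The proof of $(1)\Leftrightarrow(2)$ uses only two facts about the extension $\Wk X\supset X$: each of its points has a small member, and small sets have compact closures in it. So let $\F$ be any family of closed subsets of $X$ that contains all singletons and all closed subsets of its members. The equivalence remains true if ``small'' means ``belonging to $\F$'' and $\Wk X$ is replaced by $\bigcup_{F\in\F}F^*$. When $\F$ consists of all closed sets, the first row becomes the theorem of Wallman recalled in the Introduction.
\end{remark}

\begin{remark}
In the first row of Theorem~\ref{t:main} one may also take ``paracompact in $X$'' as the property $\mathsf C$. Indeed, if $A,B$ are disjoint small sets in a $\overline\kappa$-regular space $X$, then $X\setminus B$ contains a closed neighborhood of each point of $A$, and Proposition~\ref{p:para} applies as in the last row.
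\end{remark}

\end{document}
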